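\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}

\newcommand\R{{\mathbb R}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\re}{Re}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{cor}[lemma]{Corollary}
\newtheorem{proposition}[lemma]{Proposition}

\begin{document}

\title{A short proof of the a priori $H^s$ bounds for the 1-d cubic NLS equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give an elementary proof of the theorem of Koch and Tataru that
solutions of the focusing or defocusing cubic NLS on the line obey a
priori $H^s$ bounds for $-\frac14\le s<0$. Like the known proofs by
complete integrability, the argument works for all times and all
$-\frac12<s<0$. It uses neither the scattering transform nor
perturbation determinants. Their place is taken by one scalar Riccati
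equation, which is solved by the implicit function theorem.
\end{abstract}
\maketitle

\section{Introduction}

This note is about a priori bounds below $L^2$ for the cubic nonlinear
Schr\"odinger equation on the real line,
\begin{equation}\label{nls}
iu_t-u_{xx}+2\sigma|u|^2u=0,\qquad u(0)=u_0,\qquad \sigma=\pm\tfrac12 .
\end{equation}
The sign plays no role. With the unitary Fourier transform we set
\[
\|f\|_{H^s_\Lambda}^2=\int(\Lambda^2+\xi^2)^s|\hat f(\xi)|^2\,d\xi,
\qquad H^s=H^s_1 .
\]
Let $S_\kappa f(x)=\kappa^{-1}f(x/\kappa)$ for $\kappa>0$. If $u(t)$ is a
solution then so is $S_\kappa u(t/\kappa^2)$, and
\begin{equation}\label{scaling}
\|S_\kappa f\|_{H^s}=\kappa^{-s-\frac12}\|f\|_{H^s_\kappa}.
\end{equation}
Thus the critical exponent is $s=-\frac12$.

From the theory of \eqref{nls} we need only the following classical
facts, see \cite{Tsutsumi} and \cite[Chapters 4, 5]{Cazenave}. Each
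$u_0\in L^2$ gives a unique solution
$u\in C(\R;L^2)\cap L^8_{loc}(\R;L^4)$, and for each $t$ the map
$u_0\mapsto u(t)$ is continuous in $L^2$. If $u_0\in H^2$ then
$u\in C(\R;H^2)\cap C^1(\R;L^2)$, and we call $u$ an $H^2$ solution.

Local in time bounds in negative Sobolev spaces were proved by
Christ-Colliander-Tao \cite{CCT} and Koch-Tataru \cite{KT07}, and then
for $s\ge-\frac14$ by Koch-Tataru \cite{KT12}. The last paper combines
$U^2$ and $V^2$ spaces on frequency dependent time scales, the
$I$-method and local energy decay. Later Koch-Tataru \cite{KT18} and
Killip-Vi\c{s}an-Zhang \cite{KVZ} independently obtained global bounds
down to $s>-\frac12$, using the transmission coefficient, respectively a
perturbation determinant. Well-posedness in this range is due to
Harrop-Griffiths, Killip and Vi\c{s}an \cite{HGKV}. In the defocusing case
Ifrim-Martinez-Tataru \cite{IMT} have recently proved the global bounds
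without integrability.

Our aim is a simpler proof of these bounds, in the following form.

\begin{theorem}\label{main}
For each $0<r<\frac12$ there is $\varepsilon>0$ with the following
property. If
\[
-r\le s<0,\qquad \Lambda>0,\qquad u_0\in L^2,\qquad
\|u_0\|_{H^s_\Lambda}<\varepsilon\Lambda^{s+\frac12},
\]
then the solution of \eqref{nls} obeys
\begin{equation}\label{bound}
\sup_{t\in\R}\|u(t)\|_{H^s_\Lambda}\le 2\|u_0\|_{H^s_\Lambda}.
\end{equation}
\end{theorem}

For $\Lambda\ge1$ we have $\Lambda^{s+\frac12}\ge1$. Hence the case
$r=\frac14$ contains \cite[Theorem 1]{KT12}, with the same constant $2$
and with $\varepsilon$ independent of $s$ and $\Lambda$. The additional
space-time bounds in \cite{KT12} are not considered here.

For large data we take $r=-s$ and
$\Lambda^{s+\frac12}=1+\varepsilon^{-1}\|u_0\|_{H^s}$. Since
$\|f\|_{H^s_\Lambda}\le\|f\|_{H^s}\le\Lambda^{-s}\|f\|_{H^s_\Lambda}$, we
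recover the $H^s(\R)$ estimate of \cite{KVZ}:

\begin{cor}
If $-\frac12<s<0$ and $u_0\in L^2$ then
\[
\sup_{t\in\R}\|u(t)\|_{H^s}\lesssim_s
\|u_0\|_{H^s}\,(1+\|u_0\|_{H^s})^{-\frac{2s}{1+2s}}.
\]
\end{cor}

\subsection{Some background}
The proof rests on the Riccati equation
\begin{equation}\label{riccati}
w_x+w+\sigma\bar uw^2=u
\end{equation}
and on the energy
\begin{equation}\label{energy}
E(u)=\re\int\bar uw\,dx .
\end{equation}
Both are classical. Equation \eqref{riccati} is satisfied by the ratio of
the two components of a solution to the Zakharov-Shabat system
\cite{ZS}, and $\int\bar uw\,dx$ is a multiple of the logarithm of the
transmission coefficient at an imaginary point. Expanding it in the
spectral parameter is a standard way to generate the polynomial
conservation laws \cite{WSK,FT}, parallel to Gardner's argument for KdV
\cite{MGK}. This explains the choice of $E$, but none of it is used
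below.

Several other ideas have precedents. Inverting a Riccati map to obtain
rough a priori bounds is familiar for KdV, see \cite{KPST,BK}. In
\cite{HGKV} the function $w$ appears as a quotient built from the
diagonal Green's function. It is estimated there in $H^{1+s}$, and a
symmetrized form of $\bar uw$ serves as conserved density. Klaus
\cite{Klaus} uses \eqref{riccati} and $\re(\bar uw)$ for nondecaying
solutions of the defocusing equation. Recovering the $H^s$ norm by
averaging over scales, as we do in Section~\ref{s:conclusion}, is the
method of \cite{KT18,KVZ}, and our weight is the one in \cite{KT18}.

What is new is the observation that \eqref{riccati} can serve as the
\emph{definition} of $E$ on a ball in $H^{-r}$, and that everything
needed then follows from this equation alone. The simplest earlier proof
known to us is that of \cite{KVZ}. There the energy is an infinite series
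of operator traces. One proves a Hilbert-Schmidt estimate to make it
converge, computes the first trace, differentiates term by term, and
cancels consecutive terms by operator identities. Here there is no
series, trace, Green's function or frequency decomposition. The only
estimate is a Sobolev product rule, and conservation is a pointwise
identity.

\subsection{An outline of the proof}
We fix $0<r<\frac12$. Unless indicated otherwise, constants depend only
on $r$. The first step is to define $E$ and compare it with the $H^{-1}$
norm:

\begin{proposition}\label{p:riccati}
There are $\delta>0$ and a $C^1$ map $u\mapsto w$ from the ball
$B=\{\|u\|_{H^{-r}}<\delta\}$ to $H^{1-r}$ such that \eqref{riccati}
holds and $\|w\|_{H^{1-r}}\lesssim\|u\|_{H^{-r}}$. The corresponding
energy \eqref{energy} satisfies
\begin{equation}\label{quartic}
\big|E(u)-\|u\|_{H^{-1}}^2\big|\lesssim\|u\|_{H^{-r}}^4,\qquad u\in B .
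\end{equation}
\end{proposition}

\noindent
The second step is the conservation law:

\begin{proposition}\label{p:cons}
Let $u$ be an $H^2$ solution of \eqref{nls} with $u(t)\in B$ for all $t$
in an interval $I$. Then $E(u(t))$ is constant on $I$.
\end{proposition}

These are proved in Sections~\ref{s:riccati} and \ref{s:cons}. In
Section~\ref{s:conclusion} we apply them to the rescalings of $u$ and
obtain Theorem~\ref{main}. The appendix, which is not needed for this,
records a byproduct for $-1\le s\le-\frac12$.

\section{The Riccati equation}\label{s:riccati}

We start with a standard product rule. As usual
$\la\xi\ra=(1+\xi^2)^{1/2}$.

\begin{lemma}\label{l:product}
We have $\|fg\|_{H^{-r}}\lesssim\|f\|_{H^{-r}}\|g\|_{H^{1-r}}$.
\end{lemma}

\begin{proof}
By duality we may replace $H^{-r}$ with $H^r$ on both sides. Separating
the cases $|\eta|\le|\xi|$ and $|\eta|\ge|\xi|$, and using $2r-1<0$ in
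the second, we see that
\[
\la\xi+\eta\ra^r\le2\la\xi\ra^r+2\la\xi\ra^{2r-1}\la\eta\ra^{1-r}.
\]
Young's inequality for $\hat f*\hat g$ therefore gives
\[
\|fg\|_{H^r}\lesssim\|f\|_{H^r}\|\hat g\|_{L^1}
+\|\la\xi\ra^{2r-1}\hat f\|_{L^1}\|g\|_{H^{1-r}} .
\]
Since $\la\xi\ra^{r-1}\in L^2$, Cauchy-Schwarz bounds the two $L^1$ norms
by multiples of $\|g\|_{H^{1-r}}$, respectively $\|f\|_{H^r}$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{p:riccati}]
We regard all spaces as real Banach spaces and consider
\[
F:H^{-r}\times H^{1-r}\to H^{-r},\qquad
F(u,w)=(1+\partial_x)w-u+\sigma\bar uw^2 .
\]
By Lemma~\ref{l:product}, applied twice, the last term comes from a
bounded trilinear map, so $F$ is smooth. Also $F(0,0)=0$, and
$D_wF(0,0)=1+\partial_x$ is an isometry of $H^{1-r}$ onto $H^{-r}$. The
implicit function theorem gives a smooth solution $w=w(u)$ of $F=0$ near
$u=0$, with $w(0)=0$. In particular
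$\|w\|_{H^{1-r}}\lesssim\|u\|_{H^{-r}}$ on a small ball $B$.

As $H^{1-r}\subset H^r$, the integral in \eqref{energy} is defined as a
duality pairing. For $v=(1+\partial_x)^{-1}u$ we have
\[
\re\int\bar uv\,dx=\re\int\frac{|\hat u|^2}{1+i\xi}\,d\xi
=\|u\|_{H^{-1}}^2,
\qquad
\|w-v\|_{H^{1-r}}=\|\sigma\bar uw^2\|_{H^{-r}}\lesssim\|u\|_{H^{-r}}^3 .
\]
Pairing $w-v$ with $\bar u$ proves \eqref{quartic}.
\end{proof}

\section{The conservation law}\label{s:cons}

\begin{proof}[Proof of Proposition~\ref{p:cons}]
Since $u\in C^1(I;L^2)$, we have $w\in C^1(I;H^{1-r})$. At each time
$w\in L^2\cap L^\infty$, so \eqref{riccati} gives $w\in H^1$, and then
$w\in H^2$. This justifies the computations below. We claim that
\begin{equation}\label{wt}
iw_t=G:=u_x-w_x+\sigma\bar u_xw^2-2\sigma|u|^2w .
\end{equation}
To see this we apply the operator $L=\partial_x+1+2\sigma\bar uw$ to both
sides. Equation \eqref{riccati} and its $t$ and $x$ derivatives give
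\begin{align*}
Lw&=u+\sigma\bar uw^2, & L(w^2)&=2uw-w^2,\\
Lw_t&=u_t-\sigma\bar u_tw^2, & Lw_x&=u_x-\sigma\bar u_xw^2 .
\end{align*}
With the rule $L(fg)=f_xg+fLg$ we get
\begin{align*}
L(u_x-w_x)&=u_{xx}+2\sigma\bar uu_xw+\sigma\bar u_xw^2,\\
L(\sigma\bar u_xw^2)&=\sigma\bar u_{xx}w^2+2\sigma u\bar u_xw-\sigma\bar u_xw^2,\\
L(-2\sigma|u|^2w)&=-2\sigma|u|^2(u+\sigma\bar uw^2)-2\sigma(|u|^2)_xw .
\end{align*}
Adding these three lines and using \eqref{nls},
\[
LG=(u_{xx}-2\sigma|u|^2u)+\sigma(\bar u_{xx}-2\sigma|u|^2\bar u)w^2
=iu_t-i\sigma\bar u_tw^2=L(iw_t).
\]
Thus at each time $iw_t-G=c\exp(-x-2\sigma\int_0^x\bar uw\,dy)$ for some
constant $c$. The left side is in $L^2$, while $\bar uw\in L^1$. This
forces $c=0$ and proves \eqref{wt}.

Now \eqref{nls}, \eqref{wt} and the relation $\sigma\bar uw^2=u-w-w_x$
yield
\[
\begin{split}
i(\bar uw)_t&=(-\bar u_{xx}+2\sigma|u|^2\bar u)w+\bar uG\\
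&=-\bar u_{xx}w+\bar u(u-w)_x+\bar u_x(u-w-w_x)
=\partial_x\big(\bar u(u-w)-\bar u_xw\big).
\end{split}
\]
The last bracket is a sum of products of two $H^1$ functions, so its
derivative has integral zero. Hence $\frac{d}{dt}\int\bar uw\,dx=0$.
\end{proof}

\section{Conclusion}\label{s:conclusion}

The squared $H^s$ norm is a superposition of squared $H^{-1}$ norms at
different scales. Precisely, for $-1<s<0$ we have
\begin{equation}\label{average}
\|f\|_{H^s}^2=c_s\int_1^\infty\|S_\kappa f\|_{H^{-1}}^2\,(\kappa^2-1)^s\,d\kappa,
\qquad c_s=\frac2\pi\sin(\pi|s|)\le1 .
\end{equation}
Indeed, $\|S_\kappa f\|_{H^{-1}}^2=\int\kappa(\kappa^2+\xi^2)^{-1}|\hat f|^2\,d\xi$
by \eqref{scaling}. So \eqref{average} reduces to Euler's integral
$\int_0^\infty\tau^s(\tau+a)^{-1}d\tau=\pi a^s/\sin(\pi|s|)$, with
$\tau=\kappa^2-1$ and $a=1+\xi^2$.

\begin{proof}[Proof of Theorem~\ref{main}]
Rescaling by $S_\Lambda$, we may assume that $\Lambda=1$. By density and
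continuous dependence in $L^2$ we may also assume that $u_0\in H^2$.

Take $\varepsilon<\delta/2$, and let $I$ be the largest interval
containing $0$ on which $\|u(t)\|_{H^s}<2\varepsilon$. For $t\in I$ and
$\kappa\ge1$, \eqref{scaling} shows that
\begin{equation}\label{small}
\|S_\kappa u(t)\|_{H^{-r}}\le\|S_\kappa u(t)\|_{H^s}
\le\kappa^{-s-\frac12}\|u(t)\|_{H^s}<2\varepsilon<\delta .
\end{equation}
Proposition~\ref{p:cons} applies to the rescaled solution, and gives
$E(S_\kappa u(t))=E(S_\kappa u_0)$. By \eqref{quartic} and \eqref{small}
it follows that
\[
\big|\|S_\kappa u(t)\|_{H^{-1}}^2-\|S_\kappa u_0\|_{H^{-1}}^2\big|
\lesssim\varepsilon^2\kappa^{-4s-2}
\big(\|u(t)\|_{H^s}^2+\|u_0\|_{H^s}^2\big).
\]
We integrate this as in \eqref{average}. Since $\kappa^2-1<\kappa^4$ and
$s\ge-r>-\frac12$,
\[
c_s\int_1^\infty\kappa^{-4s-2}(\kappa^2-1)^s\,d\kappa
\le\int_1^\infty\Big(\frac{\kappa^2-1}{\kappa^4}\Big)^{-r}
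\frac{d\kappa}{\kappa^2}<\infty .
\]
Hence, with $C$ depending only on $r$,
\[
\|u(t)\|_{H^s}^2\le\|u_0\|_{H^s}^2
+C\varepsilon^2\big(\|u(t)\|_{H^s}^2+\|u_0\|_{H^s}^2\big),\qquad t\in I .
\]
We choose $\varepsilon$ so that also $C\varepsilon^2\le\frac12$. Then
$\|u(t)\|_{H^s}^2\le3\|u_0\|_{H^s}^2<3\varepsilon^2$ on $I$. As
$\|u(t)\|_{H^s}$ is continuous, $I$ has no finite endpoint, and
\eqref{bound} follows.
\end{proof}

\appendix
\section{Bounds below the critical exponent}

When $r=\frac14$ the error in \eqref{quartic} is small even relative to
$\|u\|_{H^{-1}}^2$. This leads to

\begin{theorem}\label{t:below}
There is $\varepsilon>0$ such that, if $\Lambda>0$, $u_0\in L^2$ and
$\|u_0\|_{H^{-1/4}_\Lambda}<\varepsilon\Lambda^{\frac14}$, then
\eqref{bound} holds for all $-1\le s<0$.
\end{theorem}

The choice $\Lambda=(1+\varepsilon^{-1}\|u_0\|_{L^2})^2$ gives
$\|u(t)\|_{H^s}\lesssim(1+\|u_0\|_{L^2})^{-2s}\|u_0\|_{H^s}$ for both signs
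of $\sigma$. In the defocusing case this bound was proved by
Bessonov-Denisov \cite{BD}, using inverse spectral theory.

\begin{proof}
Let $r=\frac14$. We first show that if $u\in H^2$ and
$m=\|u\|_{H^{-1/4}}$ is small, then
\begin{equation}\label{relative}
E(u)=(1+O(m^2))\|u\|_{H^{-1}}^2 .
\end{equation}
Multiplying \eqref{riccati} by $\bar w$ and taking real parts gives the
identity
\[
\tfrac12(|w|^2)_x+|w|^2=(1-\sigma|w|^2)\re(\bar uw),
\]
which for the defocusing sign is used in \cite{Klaus}. Since
$\|w\|_{L^\infty}\lesssim m$, we may divide and integrate to get
\[
E(u)=\int\frac{|w|^2}{1-\sigma|w|^2}\,dx=(1+O(m^2))\|w\|_{L^2}^2 .
\]
In the convolution $\hat w*\hat w(\xi)$ one of the two frequencies has
size at least $|\xi|/2$, so
$|\widehat{w^2}(\xi)|^2\lesssim\|w\|_{L^2}^2\int_{|\eta|\ge|\xi|/2}|\hat w|^2d\eta$.
Integration against $\la\xi\ra^{1/2}d\xi$ yields
$\|w^2\|_{H^{1/4}}\lesssim\|w\|_{L^2}\|w\|_{H^{3/4}}\lesssim m\|w\|_{L^2}$.
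By Lemma~\ref{l:product}, for every $\phi\in H^1$,
\[
\Big|\int\phi\bar uw^2\,dx\Big|
\le\|\phi\bar u\|_{H^{-1/4}}\|w^2\|_{H^{1/4}}
\lesssim m^2\|\phi\|_{H^1}\|w\|_{L^2}.
\]
In view of \eqref{riccati} this means that
$\|u-(1+\partial_x)w\|_{H^{-1}}\lesssim m^2\|w\|_{L^2}$. Therefore
$\|u\|_{H^{-1}}=(1+O(m^2))\|w\|_{L^2}$, and \eqref{relative} follows.

As before we may assume that $\Lambda=1$ and $u_0\in H^2$. By
Theorem~\ref{main} and \eqref{scaling} we have
$\|S_\kappa u(t)\|_{H^{-1/4}}<2\varepsilon$ for all $t$ and all
$\kappa\ge1$. For small $\varepsilon$, Proposition~\ref{p:cons} and
\eqref{relative} then give
$\|S_\kappa u(t)\|_{H^{-1}}\le2\|S_\kappa u_0\|_{H^{-1}}$. Taking
$\kappa=1$ settles the case $s=-1$, and \eqref{average} settles
$-1<s<0$.
\end{proof}

\end{document}
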